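# The Universal Property of Derived Analytic Geometry, and Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that overconvergent bornological geometry over any Banach ring is the initial analytic geometry satisfying three local axioms. It therefore embeds fully faithfully in liquid and in solid geometry. If one asks only for the Euclidean topology, and not for holomorphic functions, the scalars of the initial geometry become the formal periods of Kontsevich and Zagier after inverting one element.

## Chapter 1. Introduction, Notation, and Conventions

### 1.1 Introduction

The purpose of this paper is to turn the following slogan into a theorem.

$$\text{functional analysis}\;=\;\text{functions on discs}\;+\;\text{Cauchy's formula}$$

Derived analytic geometry has three kinds of foundations. Porta and Yu [PY], following Lurie, and Pridham [Pr] remember only which functions are analytic and how they compose. Ben-Bassat, Kelly and Kremnizer [BKK] do algebraic geometry relative to bornological, or ind-Banach, modules over a Banach ring. Clausen and Scholze [CS] use condensed modules which are complete in a suitable sense.

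The last two approaches have good categories of quasi-coherent sheaves, at the price of a choice of functional analysis. The introduction of [BKK] predicts that the resulting geometries agree, at least under coherence hypotheses, and leaves the comparison open; see also [KM]. Two more basic questions lie behind this one. Is there really a choice? And how much of analysis is already forced by algebra and topology?

For the first question, consider any way of assigning commutative algebras in a stable symmetric monoidal category to closed polydiscs, compatibly with analytic functions and with products. We impose three axioms: a disc is a subobject of the affine line, two complementary discs cover the projective line, and a closed disc is the intersection of the larger ones. We show that such an assignment is *the same thing* as a tensor functor out of the category $\mathbf N_R$ of bornological modules generated by the disc algebras. Thus every such analytic geometry is a base change of the bornological one. This holds over any Banach ring, including $\mathbb Z$, so the "universal analytic geometry" of [BKK] has a universal property.

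For the second question we discard the analytic functions. We keep the three axioms, and ask only that a polynomial with no zero on a closed polydisc be invertible there. There is again an initial such geometry. Its scalars are the torus integrals of rational functions, subject only to Cauchy's formula. We prove that one of them is $1/2\pi i$, and that inverting it gives exactly the ring of formal periods. No integration, no algebraic function and no motive occurs in the definition. In particular, Stokes' theorem and change of variables can be replaced by Cauchy's formula in the period conjecture.

Let us record what we take from earlier work.

- The duality between a closed disc and the complementary open disc through the Cauchy kernel is classical [Kö].
- Describing the topology of the line by idempotent disc algebras is due to Clausen and Scholze [CS, Lecture V]. Our axioms are modelled on theirs and on their notion of a norm on an analytic ring, and we use their trace-class technique [CS, Lecture VIII].
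- The axioms are known in the standard examples. For ind-Banach modules see [BM], and [Ya] for the covering axiom over $\mathbb C$.
- Lawvere theories of homotopy polynomial type are from [BKK], and the calculus of difference quotients is from [DK].
- Kock's embedding of convenient vector spaces in a topos [Ko] is an underived smooth precursor of Theorem 3.4.
- Aoki [Ao], following a proposal of Scholze, gives universal properties for motivic sheaves in terms of normed ring stacks. Ours concern quasi-coherent sheaves.
- We use Ayoub's presentation of formal periods [Ay1, Ay2]. Section 5.3 adapts the Artin–Mazur description of Nash functions [AM] and Furstenberg's idea of obtaining algebraic functions from rational ones by residues [Fu].

Our comparison concerns $\mathbf N_R$, which contains the algebras of overconvergent geometry. We do not treat the larger category of all nuclear modules, and we do not prove any case of the period conjecture.

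### 1.2 Outline of the Paper

**Chapter 2: Lawvere Theories of Discs.** We define disc theories and their realisations, and prove Cauchy's formula in an arbitrary realisation.

**Chapter 3: The Universal Realisation.** We construct the initial realisation of any disc theory and compute its global sections. We also describe its objects as presheaves on polydiscs (Theorem 3.4). So quasi-coherent sheaves can be recovered from the Lawvere theory alone.

**Chapter 4: Bornological and Condensed Geometry.** Let $\mathbf N_R\subset\mathbf{Ch}(\mathrm{Ind}(\mathrm{Ban}_R))$ be generated under colimits and shifts by the overconvergent disc algebras.

**Theorem (Theorem 4.1, Corollary 4.2).** *Let $R$ be a Banach ring and $\mathbf C$ a presentably symmetric monoidal stable $(\infty,1)$-category. The space of colimit-preserving symmetric monoidal functors $\mathbf N_R\to\mathbf C$ is equivalent to the space of realisations of $\mathrm{Afnd}^\dagger_R$ in $\mathbf C$. The resulting functors to liquid modules, for $R=\mathbb R,\mathbb C$, and to solid modules, for $R$ a complete extension field of $\mathbb Q_\ell$, are fully faithful.*

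**Chapter 5: Euclidean Structures and Periods.** Let $k\subset\mathbb C$ be algebraically closed.

**Theorem (Theorem 5.8).** *Let $\mathbf U$ be the initial presentably symmetric monoidal stable $(\infty,1)$-category with a Euclidean structure over $k$. There is an element $\tau\in\pi_0\mathrm{End}_{\mathbf U}(\mathbb I)$ such that $\pi_0\mathrm{End}_{\mathbf U}(\mathbb I)[\tau^{-1}]$ is the ring of formal periods over $k$, with $\tau=(2\pi i)^{-1}$.*

The presentation by Cauchy's formula is Corollary 5.9.

### 1.3 Notation and Conventions

- A *context* is a presentably symmetric monoidal stable $(\infty,1)$-category. A *morphism* of contexts is a colimit-preserving symmetric monoidal functor.
- The unit is $\mathbb I$, $\mathbf{Map}$ is the mapping spectrum, and $\Gamma=\mathbf{Map}(\mathbb I,-)$. We write $\mathbf{Comm}(\mathbf C)$ for $E_\infty$-algebras. Tensor products and quotients in a context are derived.
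- A map of algebras $A\to B$ is a *homotopy epimorphism* if $B\otimes_AB\to B$ is an equivalence. Being a $B$-module is then a property of an $A$-module.
- Inequalities between polyradii, such as $\rho<\rho'$ or $\rho\sigma<1$, hold in each coordinate.

## Chapter 2. Lawvere Theories of Discs

### 2.1 Disc Theories

**Definition 2.1.** A *disc theory* consists of a category $\mathrm T$ with finite products, whose objects are the *polydiscs* $D_\rho=D_{\rho_1}\times\dots\times D_{\rho_n}$ for $\rho\in\mathbb R^n_{>0}$, a presheaf of commutative rings $\mathcal O$, and coordinates $x\in\mathcal O(D_r)$. We require the following.

1. The map $f\mapsto f^*x$ identifies $\mathrm{Hom}(Y,D_r)$ with a subset of $\mathcal O(Y)$ which contains $0$ and grows with $r$.
2. $\mathcal O(D_\rho)$ is the filtered union of the $\mathcal O(D_{\rho'})$ for $\rho'>\rho$. If $s<s'$, every map $D_\rho\to D_s$ extends to a map $D_{\rho'}\to D_{s'}$ for some $\rho'>\rho$.
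3. $1-xy$ is a unit in $\mathcal O(D_r\times D_s)$ if $rs<1$.

By (1) and (2), sending $D_\rho$ to the system $(D_{\rho'})_{\rho'>\rho}$ is a product-preserving functor $\mathrm T\to\mathrm{Pro}(\mathrm T)$. A presheaf $M$ with values in a cocomplete category therefore has an *overconvergent part*
$$M^\dagger\to M,\qquad M^\dagger(D_\rho)=\operatorname{colim}_{\rho'>\rho}M(D_{\rho'}).$$
We call $M$ *overconvergent* if this map is an equivalence. Both $\mathcal O$ and $M^\dagger$ are overconvergent.

**Example 2.2.** (a) Let $R$ be a Banach ring. Let $R\{x/\rho\}$ be the ring of power series with $\sum|a_I|\rho^I<\infty$, and put
$$W(D_\rho)=\text{“}\operatorname{colim}_{\rho'>\rho}\text{”}\,R\{x/\rho'\}\in\mathrm{Ind}(\mathrm{Ban}_R).$$
In the dagger affinoid theory $\mathrm{Afnd}^\dagger_R$ of [BKK], a map $X\to Y$ is a map of algebras $W(Y)\to W(X)$, and $\mathcal O(X)$ is the underlying ring of $W(X)$.

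Axiom (1) holds because polynomials are dense and the transition maps are injective. For (2), a map $D_\rho\to D_s$ gives a bounded homomorphism $R\{x/s'\}\to R\{x/\rho''\}$ for some $\rho''>\rho$, and any $\rho<\rho'<\rho''$ will do. Axiom (3) is the geometric series.

(b) Let $k\subset\mathbb C$ be a subfield. In the theory $\mathrm{Rat}_k$, the ring $\mathcal O(D_\rho)$ is the localisation of $k[x_1,\dots,x_n]$ at the polynomials with no zero on the closed complex polydisc. The maps to $D_s$ are the functions bounded by $s$.

Fix a disc theory $\mathrm T$ until the end of Chapter 3.

### 2.2 Realisations

A *pre-realisation* of $\mathrm T$ in a context $\mathbf C$ is a functor $F:\mathrm T^{op}\to\mathbf{Comm}(\mathbf C)$ preserving finite coproducts, together with a map $\iota:\mathcal O\to\Gamma F$ of presheaves of $E_\infty$-rings.

In this situation $\mathbf C$ is $\mathbb Z$-linear, and $F(D_r)$ is an algebra over $\mathbb I[x]=\mathbb I\otimes_{\mathbb Z}\mathbb Z[x]$. If $y$ is the coordinate of $D_s$, we regard $F(D_s)[1/y]$ as an $\mathbb I[x]$-algebra by $x\mapsto1/y$. It plays the role of the region $|x|\ge1/s$.

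**Definition 2.3.** A pre-realisation is a *realisation* if it satisfies the following.

- **(R1)** *Homotopy polynomial type.* Each $\mathbb I[x]\to F(D_r)$ is a homotopy epimorphism.
- **(R2)** *Covering.* For $rs>1$ this square is cartesian:
$$\begin{array}{ccc}\mathbb I[x]&\to&F(D_r)\\ \downarrow&&\downarrow\\ F(D_s)[1/y]&\to&F(D_r)\otimes_{\mathbb I[x]}F(D_s)[1/y].\end{array}$$
- **(R3)** *Overconvergence.* $F^\dagger\to F$ is an equivalence.

Morphisms of contexts carry realisations to realisations.

### 2.3 Cauchy Presheaves

From now on a *presheaf* is an object of ${}_{\mathcal O}\mathbf{Mod}$, the context of $\mathcal O$-modules in $\mathbf{Fun}(\mathrm T^{op},\mathbf{Sp})$. For a presheaf $M$ and a polydisc $Y$ of parameters, consider
$$\varphi_r:M(Y\times D_r)\oplus M(Y\times D_r^2)\to M(Y\times D_r^2),$$
$$\varphi_r(a,b)=a(z)+(x-z)\,b(x,z).$$
For $rs>1$, consider also
$$\psi_{r,s}:M(Y\times D_r)\oplus M(Y\times D_s)\oplus M(Y\times D_r\times D_s)\to M(Y\times D_r\times D_s),$$
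$$\psi_{r,s}(a,b,c)=a(x)+y\,b(y)+(1-xy)\,c(x,y).$$
The same formulas define maps for a pre-realisation $F$.

**Definition 2.4.** $M$ is *Fermat* if all the $\varphi_r$ are equivalences. It is *Cauchy* if, in addition, all the $\psi_{r,s}$ are.

Both conditions can be checked on the presheaves $\pi_nM$.

**Lemma 2.5.** *A pre-realisation satisfies (R1) if and only if its maps $\varphi_r$ are equivalences. In that case it satisfies (R2) if and only if its maps $\psi_{r,s}$ are equivalences.*

*Proof.* We have $F(D_r)\otimes_{\mathbb I[x]}F(D_r)=F(D_r^2)/(x-z)$, and $a\mapsto a(z)$ is a section of the multiplication map. This gives the first claim.

Assume (R1). Evaluation at $0$ makes $\mathbb I=\mathbb I[y]/y$ an $F(D_s)$-module, so $F(D_s)/y\simeq\mathbb I$. Hence $(1,y):\mathbb I\oplus F(D_s)\to F(D_s)$ is an equivalence, and $y$ acts invertibly on the cofibre of $\mathbb I[y]\to F(D_s)$. It follows that
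$$F(D_s)[1/y]\simeq x\,\mathbb I[x]\oplus F(D_s)\simeq\mathbb I[x]\oplus y\,F(D_s).$$
The last corner of the square in (R2) is $F(D_r\times D_s)/(1-xy)$. So the square is cartesian exactly when $F(D_r)\oplus yF(D_s)$ maps isomorphically to this corner. ∎

Let $M$ be a discrete Fermat presheaf. Each $f\in M(Y\times D_r)$ has a unique *difference quotient* $\delta f$ with $f(x)-f(z)=(x-z)\delta f(x,z)$. Its *derivative* is $\partial f(x)=\delta f(x,x)$. By uniqueness these operations satisfy the Leibniz and chain rules, and commute with all maps of discrete Fermat presheaves.

For $rs>1$, a *constant term* on $M$ is a map of presheaves $\mathrm{CT}:M(-\times D_r\times D_s)\to M$ such that
$$\mathrm{CT}((1-xy)c)=0,\qquad\mathrm{CT}(a(x))=a(0),\qquad\mathrm{CT}(b(y))=b(0).$$

**Proposition 2.6.** *A discrete Fermat presheaf $M$ is Cauchy if and only if it has constant terms for all $rs>1$. These are then unique. If $r's<1<rs$, $z$ is the coordinate of $D_{r'}$, and $f\in M(Y\times D_r)$, then*
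$$\mathrm{CT}\Big(\frac{f(x)}{1-yz}\Big)=f(z).\tag{2.1}$$

*Proof.* Let $M$ be Cauchy. The three conditions force $\mathrm{CT}(\psi(a,b,c))=a(0)$. This formula does define a constant term, since $b(y)=b(0)+y\,\delta b(y,0)$.

From $x-z=x(1-yz)-z(1-xy)$ we get
$$\frac{f(x)}{1-yz}=\big(f(z)+x\,\delta f\big)+y\,\frac{zf(z)}{1-yz}-(1-xy)\frac{z\,\delta f}{1-yz},$$
which proves (2.1).

Conversely, suppose that constant terms exist. Let $\mathrm{CT}$ act on a second pair of variables $(w,v)\in D_r\times D_s$. Let $\delta_1,\delta_2$ be the difference quotients in $(x,w)$ and in $(y,v)$. Given $m(x,y)$, multiply $\Delta=\delta_1\delta_2m$ by the identity
$$wv-xy=-v(x-w)-w(y-v)-(x-w)(y-v).$$
On the right we substitute
$$\begin{aligned}(x-w)\Delta&=\delta_2m(x;y,v)-\delta_2m(w;y,v),\\(y-v)\Delta&=\delta_1m(x,w;y)-\delta_1m(x,w;v),\\(x-w)(y-v)\Delta&=m(x,y)-m(w,y)-m(x,v)+m(w,v).\end{aligned}$$
Now apply $\mathrm{CT}$. It kills $v\,\delta_2m(x;y,v)$ and $w\,\delta_1m(x,w;y)$. Apart from $m(x,y)$, every other term on the right involves at most one of $x$ and $y$. So $m+(1-xy)\mathrm{CT}(\Delta)$ is a function of $x$ plus a function of $y$, and $\psi$ is surjective.

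The Leibniz rule gives
$$\delta_2\delta_1((1-xy)c)=(1-wv)\delta_2\delta_1c-w\,\delta_1c(x,w;y)-v\,\delta_2c(x;y,v)-c(x,y).$$
Thus $\mathrm{CT}\,\delta_2\delta_1\psi(a,b,c)=-c$. If $\psi(a,b,c)=0$, then $c=0$. Putting $y=0$ gives $a=0$, so $yb=0$. Then $0=\delta(yb)=b(y)+v\,\delta b(y,v)$, and putting $v=0$ gives $b=0$. ∎

The formula $\mathrm{CT}(\psi(a,b,c))=a(0)$ shows that constant terms commute with shrinking the discs and with all maps of discrete Cauchy presheaves. By uniqueness they are symmetric in $x$ and $y$.

### 2.4 Duality

Let $F$ be a pre-realisation satisfying (R1) and (R2). For $rs<1$, let $c:\mathbb I\to F(D_r)\otimes F(D_s)$ be the section $(1-xy)^{-1}$. For $rs>1$, let $e:F(D_r)\otimes F(D_s)\to\mathbb I$ be the first component of $\psi_{r,s}^{-1}$ followed by evaluation at $0$. We extend $c$ and $e$ to polydiscs by tensor products.

**Lemma 2.7.** *Up to homotopy, $c$ and $e$ are symmetric, and for $\rho'\sigma<1<\rho\sigma$ the composite*
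$$F(D_\rho)\xrightarrow{1\otimes c}F(D_\rho)\otimes F(D_\sigma)\otimes F(D_{\rho'})\xrightarrow{e\otimes1}F(D_{\rho'})\tag{2.2}$$
*is restriction. Consequently, for any $N\in\mathbf C$ and any $\rho$, the maps $\alpha(g)=(g\otimes1)c$ form an isomorphism of pro-systems*
$$\{\pi_*\mathbf{Map}(F(D_{\rho'}),N)\}_{\rho'>\rho}\;\cong\;\{\pi_*\Gamma(N\otimes F(D_\sigma))\}_{\rho\sigma<1}.\tag{2.3}$$

*Proof.* For any object $S$, the presheaf $Y\mapsto\pi_0\mathbf{Map}(S,F(Y))$ is discrete and Cauchy, and $e$ induces its constant term. By the Yoneda lemma $e$ is symmetric, and (2.1) gives (2.2) in one variable. The general case follows by taking tensor products.

For $\rho''\sigma>1$, contraction with $e$ defines a map
$$\beta:\pi_*\Gamma(N\otimes F(D_\sigma))\to\pi_*\mathbf{Map}(F(D_{\rho''}),N).$$
By (2.2) and symmetry, all the composites $\alpha\beta$ and $\beta\alpha$ are transition maps. Choose $\rho^{(n)}$ decreasing to $\rho$, and $\sigma^{(n)}$ with $\rho^{(n+1)}\sigma^{(n)}<1<\rho^{(n)}\sigma^{(n)}$. Then $\alpha$ and $\beta$ interleave two cofinal towers. ∎

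## Chapter 3. The Universal Realisation

### 3.1 Construction

The context ${}_{\mathcal O}\mathbf{Mod}$ is generated by the compact objects $\mathcal O[X]$ corepresenting $M\mapsto M(X)$. We have $\mathcal O[X]\otimes\mathcal O[Y]=\mathcal O[X\times Y]$.

The maps $\varphi_r$ and $\psi_{r,s}$ are corepresented by maps between finite sums of these objects. As $Y$ varies, their cones generate a thick tensor ideal of the category ${}_{\mathcal O}\mathbf{Mod}^\omega$ of compact objects. Let $\mathbf K$ be the Verdier quotient by this ideal. It is symmetric monoidal, and $\mathrm{Ind}(\mathbf K)$ is the category of Cauchy presheaves [NS, §I.3]. We write $L$ for the symmetric monoidal localisation functor onto it.

**Proposition 3.1.** *The context $\mathbf U_1=\mathrm{Ind}(\mathbf K^{op})$ carries the initial pre-realisation $F_1$ satisfying (R1) and (R2). Its unit is compact, and $\iota:\mathcal O\to\Gamma F_1$ is the localisation map $\mathcal O\to L\mathcal O$.*

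*Proof.* The pointwise tensor product on $\mathbf{Fun}(\mathrm T^{op},\mathbf{Sp})$ is Day convolution. By its universal property and that of module categories [HA, §§4.8.1, 4.8.5], a morphism ${}_{\mathcal O}\mathbf{Mod}\to\mathbf E$ amounts to a symmetric monoidal functor $G:\mathrm T\to\mathbf E$ together with a map of presheaves of rings $\mathcal O\to\mathbf{Map}(G(-),\mathbb I)$.

Apply this, in a larger universe, to $\mathbf E=\mathrm{Ind}(\mathbf C^{op})$ and to those $G$ which land in $\mathbf C^{op}$. Such a $G$ is a symmetric monoidal functor $\mathrm T^{op}\to\mathbf C$, that is, a functor to $\mathbf{Comm}(\mathbf C)$ preserving finite coproducts. Thus pre-realisations in $\mathbf C$ are the same as exact symmetric monoidal functors $({}_{\mathcal O}\mathbf{Mod}^\omega)^{op}\to\mathbf C$.

By Lemma 2.5, (R1) and (R2) say precisely that this functor factors through $\mathbf K^{op}$. This proves the universal property. Finally,
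$$\Gamma F_1(X)=\mathbf{Map}_{\mathbf K}(\mathcal O[X],\mathcal O)=L\mathcal O(X).\qquad∎$$

**Theorem 3.2.** *There is an initial context $\mathbf U=\mathbf U(\mathrm T)$ with a realisation $F$. It has the following properties.*

1. *Its unit is compact, and the $F(X)$ generate it under colimits and shifts.*
2. *$\Gamma F\simeq L\mathcal O$ under $\mathcal O$. In particular $L\mathcal O$ is overconvergent.*
3. *$L\mathcal O$ is connective. The presheaf $\pi_0L\mathcal O$ is initial among discrete Cauchy presheaves under $\mathcal O$, and among discrete Cauchy $\mathcal O$-algebras.*

*Proof.* Let $q:\mathbf U_1\to\mathbf U$ be the symmetric monoidal localisation at the maps $F_1^\dagger(X)\to F_1(X)$, and put $F=qF_1$. This is the initial realisation, and the $F(X)$ generate.

The functor $F_1^\dagger$, with the map $\mathcal O=\mathcal O^\dagger\to\Gamma F_1^\dagger$, is a realisation in $\mathbf U_1$. Indeed (R3) holds by construction, and the other conditions pass to filtered colimits. It is classified by a morphism $j:\mathbf U\to\mathbf U_1$. The composite $qj$ classifies $F^\dagger\simeq F$, so $qj\simeq\mathrm{id}$. Hence $\Gamma_{\mathbf U}$ is a retract of $\Gamma_{\mathbf U_1}\circ j$, and preserves colimits. This proves (1).

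Consider the maps under $\mathcal O$
$$a:L\mathcal O=\Gamma F_1\xrightarrow{\,q\,}\Gamma F,\qquad b:\Gamma F\xrightarrow{\,j\,}\Gamma F_1^\dagger\to\Gamma F_1.$$
The universal property of $L\mathcal O$ shows that $ba$ is an equivalence. The composite $ab$ is $\Gamma F\to\Gamma(qjF)=\Gamma F^\dagger\to\Gamma F$, which is an equivalence as well. This proves (2).

Truncations of Cauchy presheaves are Cauchy. The map $L\mathcal O\to\tau_{<0}L\mathcal O$ is null on $\mathcal O$, hence is null. So $L\mathcal O$ is connective, and the rest of (3) follows from the universal property of $L$. ∎

### 3.2 Full Faithfulness

**Proposition 3.3.** *Let $\Phi:\mathbf U\to\mathbf C$ classify a realisation $F'$. Suppose that the unit of $\mathbf C$ is compact and that $L\mathcal O\to\Gamma F'$ is an equivalence. Then $\Phi$ is fully faithful, and its essential image is generated under colimits and shifts by the $F'(X)$.*

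*Proof.* The map $\Gamma(N)\to\Gamma(\Phi N)$ is an equivalence for $N=F(X)$. Both sides preserve colimits, so it is an equivalence for all $N$.

The isomorphism (2.3) is compatible with $\Phi$. So the map of towers
$$\mathbf{Map}(F(D_{\rho'}),N)\to\mathbf{Map}(F'(D_{\rho'}),\Phi N),\qquad\rho'>\rho,$$
is a pro-isomorphism on each homotopy group. By the Milnor sequence it induces an equivalence on limits. By (R3) these limits are $\mathbf{Map}(F(D_\rho),N)$ and $\mathbf{Map}(F'(D_\rho),\Phi N)$. Since the $F(D_\rho)$ generate, both claims follow. ∎

### 3.3 Modules as Presheaves

**Theorem 3.4.** *The functor $H(N)=\Gamma(N\otimes F(-))$ is an equivalence from $\mathbf U$ to the category of overconvergent Cauchy presheaves.*

*Proof.* The functor $H$ preserves colimits and lands in this category. Put $G(X)=L\mathcal O[X]\in\mathbf K$. By Theorem 3.2(2), $HF(X)$ is the internal dual $G(X)^\vee$ in $\mathrm{Ind}(\mathbf K)$.

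Read in $\mathbf K$, the maps $c$ and $e$ for $F_1$ are pairings and copairings. They give maps
$$G(D_\sigma)\to G(D_{\rho'})^\vee\quad(\rho'\sigma<1),\qquad G(D_{\rho'})^\vee\to G(D_\sigma)\quad(\rho'\sigma>1).$$
By (2.2) their composites are transition maps. For every Cauchy presheaf $M$ we therefore obtain a pro-isomorphism
$$\{\pi_*\mathbf{Map}(HF(D_{\rho'}),M)\}_{\rho'>\rho}\cong\{\pi_*M(D_\sigma)\}_{\rho\sigma<1}.\tag{3.1}$$
For $M=H(N)$, its composite with the map induced by $H$ is (2.3). As in Proposition 3.3, it follows that $H$ is fully faithful.

Since $H$ has a right adjoint, it remains to show that an overconvergent Cauchy presheaf $M$ vanishes if it is right orthogonal to all $HF(D_\rho)$. By (3.1) and the Milnor sequence, $\lim_{\sigma<\sigma'}M(D_\sigma)=0$ for every $\sigma'$. Each restriction map $M(D_{\sigma'})\to M(D_\sigma)$ with $\sigma<\sigma'$ factors through this limit. Hence $M=M^\dagger=0$. ∎

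## Chapter 4. Bornological and Condensed Geometry

### 4.1 The Universal Property

Let $R$ be a Banach ring. We use the following facts from [BKK, Chapter 5]. The derived category $\mathbf{Ch}(\mathrm{Ind}(\mathrm{Ban}_R))$ is a context, and filtered colimits in $\mathrm{Ind}(\mathrm{Ban}_R)$ are exact. Weighted $\ell^1$-sums of copies of $R$ are compact, projective and flat.

Let $\mathbf N_R$ be the subcategory generated under colimits and shifts by the $W(X)$.

**Theorem 4.1.** *The functor $W$ is a realisation of $\mathrm{Afnd}^\dagger_R$, and it induces an equivalence $\mathbf U(\mathrm{Afnd}^\dagger_R)\simeq\mathbf N_R$. Thus for every context $\mathbf C$, composition with $W$ is an equivalence of spaces*
$$\{\text{morphisms }\mathbf N_R\to\mathbf C\}\;\simeq\;\{\text{realisations of }\mathrm{Afnd}^\dagger_R\text{ in }\mathbf C\}.$$
*The morphism attached to $(F,\iota)$ is fully faithful if the unit of $\mathbf C$ is compact and $\iota$ is an equivalence.*

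*Proof.* The $R\{x/\rho\}$ are weighted $\ell^1$-sums, and $R\{x/\rho\}\otimes R\{y/\sigma\}=R\{x/\rho,y/\sigma\}$. So $W$ is an overconvergent pre-realisation with $\Gamma W=\mathcal O$.

The maps $\varphi$ and $\psi$ are bounded, and bijective on polynomials. It suffices to bound their inverses on monomials. First,
$$x^iz^j=z^{i+j}+(x-z)\,z^j\sum_{l<i}x^lz^{i-1-l}.$$
The last sum has $i$ terms, so $\varphi^{-1}$ is bounded from radius $r'$ to any radius $r''<r'$. Next, with $h=\min(i,j)$,
$$x^iy^j=x^{i-h}y^{j-h}-(1-xy)\,x^{i-h}y^{j-h}\sum_{l<h}(xy)^l.$$
At radii $r',s'$ with $r's'>1$, we have $\sum_{l<h}(r's')^l\le(r's')^h/(r's'-1)$. So $\psi^{-1}$ is bounded. By Lemma 2.5, $W$ is a realisation.

In particular $\mathcal O=\Gamma W$ is Cauchy, so $L\mathcal O=\mathcal O$. All the remaining claims follow from Proposition 3.3. ∎

By Theorem 3.4, an object of $\mathbf N_R$ is the same as a complex of presheaves of $\mathcal O$-modules on polydiscs whose homology is overconvergent and Cauchy. This description involves no norm or bornology on the modules.

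### 4.2 Comparison

For condensed modules we fix a cut-off cardinal.

**Corollary 4.2.** *In each of the following cases there is a morphism $\Phi:\mathbf N_R\to\mathbf C$ taking $W$ to the standard realisation by overconvergent disc algebras. It is unique, and it is fully faithful.*

1. *$R=\mathbb R$ or $\mathbb C$, and $\mathbf C$ is the derived category of $p$-liquid $R$-modules, for any $0<p\le1$.*
2. *$R$ is a complete extension field of $\mathbb Q_\ell$, and $\mathbf C$ is the derived category of solid $R$-modules.*
3. *$R$ is non-Archimedean, and $\mathbf C=\mathbf{Ch}(\mathrm{Ind}(\mathrm{Ban}^{nA}_R))$.*

*Proof.* The units are compact. In (1) and (2), let $F(D_\rho)$ be the condensed algebra $S\mapsto\operatorname{colim}_{\rho'>\rho}C(S,R\{x/\rho'\})$. In (3), use the Tate algebras of radii $\rho'>\rho$, which form an inductive system isomorphic to $W(D_\rho)$.

In each case $F$ is an overconvergent functor with $\Gamma F=\mathcal O$. The maps $\varphi$ and $\psi$ are invertible because they are so for $W$. It remains to check that $F(X)\otimes F(Y)=F(X\times Y)$.

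In (3) this holds for the Tate algebras, which are projective. In (2) it holds because $\mathbb Q_\ell$-Banach spaces are flat solid modules whose solid tensor product is the completed one [RR, §3], and $F$ is obtained by base change from $\mathbb Q_\ell$.

In (1), the free liquid modules on profinite sets satisfy $\mathcal M_{<p}(S)\otimes\mathcal M_{<p}(S')=\mathcal M_{<p}(S\times S')$ [CS, Lectures II–III]. For a countable set $I$ put $\ell^{<p}(I)=\mathcal M_{<p}(I\cup\{\infty\})/\mathcal M_{<p}(\{\infty\})$. Then $\ell^{<p}(I)\otimes\ell^{<p}(J)=\ell^{<p}(I\times J)$. The transition maps defining $F(D_\rho)$ are diagonal with exponential decay. So $F(D_\rho)$ is also the colimit of the spaces $\ell^{<p}(\mathbb N^n)$ weighted by $\rho'>\rho$, and the claim follows.

Now apply Theorem 4.1. ∎

**Corollary 4.3.** *For each such $\Phi$, the functor $\mathbf{Comm}(\mathbf N_R)\to\mathbf{Comm}(\mathbf C)$ is fully faithful and preserves colimits. It preserves and reflects homotopy epimorphisms and descendable maps. For every $A\in\mathbf{Comm}(\mathbf N_R)$,*
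$${}_{\Phi A}\mathbf{Mod}(\mathbf C)\simeq{}_A\mathbf{Mod}(\mathbf N_R)\otimes_{\mathbf N_R}\mathbf C.$$

*Proof.* A map $A\to B$ with fibre $J$ is descendable exactly when $J^{\otimes_An}\to A$ is null for some $n$. So the first assertions hold for any fully faithful morphism of contexts. The last is [HA, Theorem 4.8.4.6]. ∎

The category $\mathbf{Comm}(\mathbf N_R)$ contains every algebra obtained from disc algebras by attaching cells. Over a field of characteristic zero this includes the derived dagger affinoid algebras.

Rational localisations and standard étale and smooth maps are given by such colimits, and the finite covers of [BKK] are characterised by descendability. Hence the bornological and condensed sites so defined are equivalent, and so are their categories of stacks and of geometric stacks. No coherence hypothesis is needed. The categories of modules differ only by the base change in Corollary 4.3.

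## Chapter 5. Euclidean Structures and Periods

Fix an algebraically closed subfield $k\subset\mathbb C$. We repeatedly use the following fact.

**(N)** *An ideal of $k[x_1,\dots,x_n]$ with no common zero on a closed polydisc contains an element with no zero there.*

Indeed, by Cartan's Theorem B its generators satisfy $\sum h_ig_i=1$ with the $h_i$ holomorphic near the polydisc. It suffices to approximate the $h_i$ by polynomials over $k$.

### 5.1 Domains

**Definition 5.1.** A *Euclidean structure* on a context is a $k$-linear structure together with homotopy epimorphisms $\mathbb I[x]\to A_r$, for $r>0$, satisfying the following.

- **(E1)** A polynomial over $k$ with no zero on $D_\rho$ is invertible in $A_\rho=A_{\rho_1}\otimes\dots\otimes A_{\rho_n}$.
- **(E2)** For $rs>1$, the square (R2) formed with $A_r$ and $A_s$ is cartesian.
- **(E3)** There are maps of $\mathbb I[x]$-algebras $A_s\to A_r$ for $s>r$, necessarily unique, and $A_r=\operatorname{colim}_{s>r}A_s$.

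A *domain* $K$ is given by a $k$-algebra $B$, generators $f_1,\dots,f_n$ of $B$, and a polyradius $\rho$. Its points are the $p\in\mathrm{Hom}_k(B,\mathbb C)$ with $|f_j(p)|\le\rho_j$ for all $j$. They form a compact space.

Let $\mathcal O(K)$ be the localisation of $B$ at the elements with no zero on $K$. A map $K\to K'$ is a $k$-algebra map $\mathcal O(K')\to\mathcal O(K)$ taking points to points. The polydiscs form a full subcategory, which is $\mathrm{Rat}_k$. Given a Euclidean structure, put
$$F(K)=B\otimes_{k[x_1,\dots,x_n]}A_\rho.$$

**Lemma 5.2.** *There are homotopy epimorphisms $\mathcal O(K)\otimes_k\mathbb I\to F(K)$, and they are functorial in $K$ in a unique way. Restriction to polydiscs identifies Euclidean structures with realisations of $\mathrm{Rat}_k$.*

*Proof.* By base change, $B\otimes_k\mathbb I\to F(K)$ is a homotopy epimorphism. Let $g\in B$ have no zero on $K$. By (N), applied to the preimage of $gB$ in $k[x]$, some multiple of $g$ is the image of a polynomial with no zero on $D_\rho$. By (E1), $g$ is invertible in $F(K)$. So $F(K)$ is an $\mathcal O(K)$-algebra. In particular it vanishes if $K$ has no points.

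Let $g\in\mathcal O(K)$ satisfy $|g|\le s$, and make $F(K)$ an $\mathbb I[x]$-algebra by $x\mapsto g$. Given $s'>s$, choose $t$ with $1/s'<t<1/s$. Then $1-gy$ has no zero on the domain $K\times D_t$, so $F(K)\otimes_{\mathbb I[x]}A_t[1/y]=0$. By (E2), $F(K)$ is an $A_{s'}$-module, and by (E3) it is an $A_s$-module. Applying this to the generators of a second domain, we see that every map of domains lifts to $F$.

The functor sending a homotopy epimorphism to its source induces monomorphisms on mapping spaces. So these lifts form a functor in a unique way. On polydiscs this functor is a realisation. Conversely, a realisation $F$ gives the Euclidean structure $A_r=F(D_r)$, and by the same uniqueness the two constructions are inverse. ∎

From now on we work in $\mathbf U=\mathbf U(\mathrm{Rat}_k)$, the initial context with a Euclidean structure. By Theorem 3.2,
$$\Gamma F(K)=B\otimes_{k[x]}L\mathcal O(D_\rho)$$
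is connective. Put $\mathcal A(K)=\pi_0\Gamma F(K)$. On polydiscs, $\mathcal A$ is the initial discrete Cauchy $\mathcal O$-algebra.

For $g\in\mathcal O(K)$ and $0<r'<r$, the subdomains $\{|g|\le r\}$ and $\{|g|\ge r'\}$ form a *Laurent cover* of $K$. Give domains the topology generated by Laurent covers and by the empty covers of domains with no points.

These covers are stable under pullback. The presheaf $\Gamma F$ satisfies descent for them, by (E2) tensored with $F(K)$. Hence $\Gamma F$ is a sheaf of spectra [Ho, Corollary C.2].

### 5.2 The Logarithm

Write $\zeta_N=e^{2\pi i/N}$, and note that $|\zeta_8-1|<1$.

**Proposition 5.3.** *There are an element $\tau\in\mathcal A(\mathrm{pt})$ and compatible elements $\ell(u)\in\mathcal A(D_r)$, for $r<1$, such that*
$$\ell(0)=0,\qquad(1+u)\,\partial\ell=\tau,\qquad\ell(\zeta_8-1)=\tfrac18.$$

*Proof.* *Step 1: an extension.* Iterate the Laurent covers for the functions $f_j-a$, where $a$ runs through a fine finite net in $k$. This shows that every domain is covered by subdomains of arbitrarily small diameter. Therefore, writing $C$ for continuous functions,
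$$0\to\mathbb Z\to C(-,\mathbb C)\xrightarrow{\exp(2\pi i\,\cdot)}C(-,\mathbb C^\times)\to0$$
is an exact sequence of sheaves on domains, in which $\mathbb Z$ is the constant sheaf.

Push this sequence out along $\mathbb Z\to\Gamma F$ in sheaves of spectra. Let $E(K)$ be $\pi_0$ of the sections of the middle term. The sections of $\Gamma F$ are connective, and those of a sheaf of abelian groups have no positive homotopy. So we obtain natural exact sequences
$$0\to\mathcal A(K)\to E(K)\to C(K,\mathbb C^\times)\to0.$$
We also obtain a natural homomorphism $\epsilon:C(K,\mathbb C)\to E(K)$ lifting the exponential, with $\epsilon(1)=1\in\mathcal A(K)$.

*Step 2: averaging.* For $r>1$ let $S_r$ be the annulus $1/r\le|w|\le r$. If $Y$ is a polydisc, connectivity gives
$$\mathcal A(Y\times S_r)=\mathcal A(Y\times D_r^2)/(1-xy).$$
Every element of this group has the form $a_0+wa_1(w)+w^{-1}a_2(w^{-1})$, with $a_1,a_2\in\mathcal A(Y\times D_r)$, and its constant term is $a_0$. Hence
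$$\mathrm{CT}(a(fw))=\mathrm{CT}(a(w))\tag{5.1}$$
for $f\in\mathcal O(Y)^\times$, whenever $a$ is defined on a large enough annulus.

Given $f$, choose a lift $\tilde f\in E(Y)$ of $f$. Choose a lift $\xi\in E(S_{r'})$ of $w$, with $r'$ large compared to $r$. Put
$$h_f(w)=\xi(fw)-\xi(w)-\tilde f\in\mathcal A(Y\times S_r),\qquad\mathrm{av}(f)=\tilde f+\mathrm{CT}(h_f)\in E(Y).$$
The lift $\mathrm{av}(f)$ of $f$ does not depend on $\tilde f$ or on $r$. By (5.1) it does not depend on $\xi$. So it is natural in $Y$.

If we lift $fg$ by $\tilde f+\tilde g$, then $h_{fg}(w)=h_f(gw)+h_g(w)$. By (5.1) again, $\mathrm{av}(fg)=\mathrm{av}(f)+\mathrm{av}(g)$.

*Step 3: the logarithm.* For a continuous function $g$ on $Y$ with $e^{2\pi ig}\in\mathcal O(Y)$, put
$$\lambda(g)=\epsilon(g)-\mathrm{av}(e^{2\pi ig})\in\mathcal A(Y).$$
This is additive and natural, and $\lambda(1)=1$. Using the principal branch of the logarithm, define
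$$\ell(u)=\lambda\Big(\frac{\log(1+u)}{2\pi i}\Big),\qquad\tau=\partial\ell(0).$$
Then $\ell(0)=0$ and $\ell(\zeta_8-1)=\lambda(\tfrac18)=\tfrac18$. For $v$ in a small disc we have $\ell(u+v+uv)=\ell(u)+\ell(v)$. Differentiating at $v=0$ gives $(1+u)\partial\ell=\tau$. ∎

A discrete Fermat presheaf $M$ *admits integration* if every $f\in M(Y\times D_r)$ has a unique primitive vanishing at $0$. For $r=1$ we write $\int_0^1f\,dt$ for the value of this primitive at $1$. Put $\mathcal A_\tau=\mathcal A[\tau^{-1}]$, which is again Cauchy and overconvergent.

**Corollary 5.4.** *$\mathcal A_\tau$ admits integration.*

*Proof.* Put $h(u)=-\ell(-u)/\tau$, so that $h(0)=0$ and $\partial h=1/(1-u)$. Let $rs<1<r's$. For $f\in\mathcal A_\tau(Y\times D_{r'})$ define
$$If(z)=\mathrm{CT}\big(xf(x)\,h(yz)\big)\in\mathcal A_\tau(Y\times D_r).$$
It vanishes at $0$. By (2.1),
$$\partial If=\mathrm{CT}\Big(\frac{xy\,f(x)}{1-yz}\Big)=\mathrm{CT}\Big(\frac{f(x)}{1-yz}\Big)=f(z).$$
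Applying $x\partial_x-y\partial_y$ to $a(x)+yb(y)+(1-xy)c$ shows that $\mathrm{CT}$ vanishes on the image of this operator. Applying it to $f(x)h(yz)$ then gives
$$I\partial f=\mathrm{CT}\Big(f(x)\frac{yz}{1-yz}\Big)=f(z)-f(0).$$
By overconvergence, any section over $Y\times D_r$ extends to some $Y\times D_{r'}$, and so does a relation $\partial f=0$. Thus the two identities give existence and uniqueness of primitives. ∎

If a presheaf of rings admits integration, its idempotents are constant, since their derivatives vanish.

### 5.3 Algebraic Functions

Let $\mathcal O^{alg}(X)$ be the ring of germs of holomorphic functions around the polydisc $X$ which are algebraic over $k(x)=k(x_1,\dots,x_n)$.

**Lemma 5.5.** *Let $k'\subset\mathrm{Frac}\,\mathcal O^{alg}(X)$ be a finite extension of $k(x)$. Then $k'=k(x,\eta)$ for some $\eta\in\mathcal O^{alg}(X)$ with the following properties.*

1. *Its monic minimal polynomial $\mu(x,T)$ has coefficients in $k[x]$.*
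2. *For $p\in X$, $\eta(p)$ is a simple root of $\mu(p,T)$ of modulus $<\frac14$, and all other roots have modulus $>\frac34$.*
3. *If $K$ is the domain $\{x\in X,\ |T|\le\frac23\}$ with algebra $B=k[x,T]/\mu$, then $\mathcal O(K)=k'\cap\mathcal O^{alg}(X)$.*

*Proof.* Let $B_0$ be the integral closure of $k[x]$ in $k'$. Let $\pi:V\to\mathbb C^n$ be the corresponding finite map of normal complex varieties.

Elements of $B_0$ are meromorphic and locally bounded near $X$, so they are holomorphic. They define a section of $\pi$ over an open polydisc $X'\supset X$. Its image is a closed $n$-dimensional analytic subset of the locally irreducible space $\pi^{-1}(X')$. Hence it is a connected component, on which $\pi$ is an isomorphism.

The compact set $\pi^{-1}(X)$ is polynomially convex. By the Oka–Weil theorem and the density of $k$, there is $\eta\in B_0$ which is close to $0$ on the section over $X$, and close to $1$ on the rest of $\pi^{-1}(X)$. Adding a small generic multiple of a primitive element makes $\eta$ primitive. This proves (1) and (2).

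The domain $K$ is the graph of $\eta$, so $\mathcal O(K)\subset k'\cap\mathcal O^{alg}(X)$. Conversely, suppose that $b/b'$ is holomorphic near $X$, with $b,b'\in B$. Along $K$ the variety $\mu=0$ is smooth with local coordinates $x$. By faithful flatness of analytic local rings, the ideal $(b'B:b)$ has no zero on $K$. By (N) it contains an element with no zero on $K$. Hence $b/b'\in\mathcal O(K)$. ∎

**Proposition 5.6.** *There is a map of presheaves of $\mathcal O$-algebras $\nu:\mathcal O^{alg}\to\mathcal A_\tau$. Moreover, there is at most one such map from $\mathcal O^{alg}$ to any presheaf of $\mathcal O$-algebras $M$ which admits integration.*

*Proof.* Take $B$ and $K$ as in Lemma 5.5. We first record a rigidity statement.

(∗) For any polydisc $Z$, two homomorphisms $\mathcal O(K)\to M(Z)$ are equal if they agree on $k[x]$ and agree after evaluation at $0\in Z$.

Indeed, $\mathcal O(K)$ is a localisation of an étale $k[x]$-algebra. So the kernel of the multiplication $\mathcal O(K)\otimes_{k[x]}\mathcal O(K)\to\mathcal O(K)$ is generated by an idempotent. The image of this idempotent in $M(Z)$ is constant and vanishes at $0$. This proves (∗). Since $\mathcal O^{alg}(\mathrm{pt})=k$, the uniqueness claim follows.

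Next we show that $\mathcal A_\tau(X)\to\mathcal A_\tau(K)$ is an isomorphism. Tensor the square (E2), for $r=\frac23$ and $s=3$, with $B\otimes_{k[x]}F(X)$ along the function $T$. The last corner vanishes by Lemma 5.5(2). So $F(K)$ is a direct factor of a finite free $F(X)$-algebra. Hence $\mathcal A(K)$ is finite projective over $\mathcal A(X)$ and is generated by $T$ as an algebra. Moreover
$$\mathcal A(K)\otimes_{\mathcal A(X)}\mathcal A(K)=\mathcal A(K\times_XK).$$

The polynomial $(\mu(T)-\mu(T'))/(T-T')$ has no zero on $K\times_XK$. It is therefore invertible in this ring, and so $T=T'$ there. Thus the multiplication map of $\mathcal A(K)$ is an isomorphism, and $\mathcal A(K)$ has rank at most one. It follows that $\mathcal A(K)=e_0\mathcal A(X)$ for an idempotent $e_0$.

The point $(0,\eta(0))$ of $K$ is defined over $k$, so $e_0(0)=1$. By Corollary 5.4, $e_0=1$ in $\mathcal A_\tau(X)$.

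We obtain $\nu:\mathcal O(K)\to\mathcal A_\tau(K)=\mathcal A_\tau(X)$. It satisfies $\nu(b)(p)=b(p)$ at every $k$-point $p$ of $X$, since $p$ lifts to a $k$-point of $K$. By (∗), these maps are compatible with enlarging $k'$ and with all maps of polydiscs. ∎

### 5.4 Formal Periods

Let $\mathcal P^{eff}(X)$ be the quotient of $\bigcup_n\mathcal O^{alg}(X\times D_1^n)$ by the span of the *Stokes relations*
$$\partial_{t_j}g-g|_{t_j=1}+g|_{t_j=0},$$
where $t_1,t_2,\dots$ are the coordinates of the unit discs. We write $[f]$ for the class of $f$.

The identity $\partial_{t}(t\,f(tt'))=\partial_{t'}(t'f(tt'))$ gives $[f(t')]=[f(t)]$. So a variable may be replaced by any unused one. Multiplication of functions in disjoint sets of variables therefore makes $\mathcal P^{eff}$ a presheaf of commutative $\mathcal O^{alg}$-algebras. Put
$$\varpi=\Big[\frac{8(\zeta_8-1)}{1+t(\zeta_8-1)}\Big],\qquad\mathcal P=\mathcal P^{eff}[\varpi^{-1}].$$
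The class $\varpi$ is the integral of $dw/w$ around an octagon, that is, the formal period $2\pi i$.

The ring $\mathcal P(\mathrm{pt})$ is the *ring of formal periods over $k$*, in Ayoub's presentation. It is canonically isomorphic to the ring of abstract periods of Kontsevich and Zagier [Ay1, Ay2, CG]. The proofs below use only the presentation just given.

**Proposition 5.7.** *$\mathcal P$ admits integration and is Cauchy.*

*Proof.* The presheaf $\mathcal O^{alg}$ is Fermat, and the maps $\varphi_r$ commute with the Stokes operators. So $\mathcal P$ is Fermat.

Put $If(z)=[z\,f(tz)]$, where $t$ is an unused variable. Then
$$\partial If=[\partial_t(t\,f(tz))]=f,\qquad I\partial f=[\partial_t(f(tz))]=f-f(0).$$
So $\mathcal P$ admits integration, and $\int_0^1f\,dt=[f(t)]$.

Let $\Lambda(u)$ be the primitive of $1/(1+u)$, so that $\varpi=8\Lambda(\zeta_8-1)$. By uniqueness of primitives, $\Lambda(u+v+uv)=\Lambda(u)+\Lambda(v)$ on $D_{2/5}^2$. Since $|\zeta_{16}-1|<\frac25$, we get
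$$N\Lambda(\zeta_N-1)=\varpi\qquad\text{for }N=8,16,32,\dots$$

Given $rs>1$, choose a rational number $a$ with $1/s<a<r$. For $N$ a large power of $2$, the maps
$$w_j(t)=a\zeta_N^j\big(1+t(\zeta_N-1)\big),\qquad0\le j<N,$$
send $D_1$ into the annulus $1/s<|w|<r$. Define
$$\mathrm{CT}(m)=\varpi^{-1}\sum_j\int_0^1m(w_j,1/w_j)\,\frac{\partial w_j}{w_j}\,dt.$$
This kills multiples of $1-xy$. It fixes sections independent of $x$ and $y$, because $N\Lambda(\zeta_N-1)=\varpi$.

If $m=x\,f(x)$, the $j$th integrand is the derivative of $(If)(w_j)$, so the sum telescopes to zero. If $m=y\,f(y)$, the integrand is the derivative of $-(If)(1/w_j)$, and the sum vanishes again. So $\mathrm{CT}$ is a constant term, and Proposition 2.6 applies. ∎

**Theorem 5.8.** *There is an isomorphism of presheaves of $\mathcal O$-algebras $\mathcal A_\tau\cong\mathcal P$ taking $\tau$ to $\varpi^{-1}$. In particular $\pi_0\mathrm{End}_{\mathbf U}(\mathbb I)[\tau^{-1}]$ is the ring of formal periods over $k$.*

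*Proof.* By Proposition 5.7 and Theorem 3.2(3), there is a unique map of $\mathcal O$-algebras $\alpha:\mathcal A\to\mathcal P$. It commutes with derivatives, so $\alpha(\ell)=\alpha(\tau)\Lambda$. Evaluating at $\zeta_8-1$ gives $\alpha(\tau)\varpi=1$. Hence $\alpha$ extends to $\mathcal A_\tau$.

In the other direction, Corollary 5.4 and Proposition 5.6 allow us to put
$$\beta[f]=\int_0^1\!\cdots\!\int_0^1\nu(f)\,dt_1\cdots dt_n\in\mathcal A_\tau(X).$$
By uniqueness of primitives, the integrations commute and are linear over functions of the other variables. They also kill the Stokes relations, since $\nu$ commutes with derivatives. So $\beta$ is a map of $\mathcal O$-algebras $\mathcal P^{eff}\to\mathcal A_\tau$. We have $\beta(\varpi)=8\ell(\zeta_8-1)/\tau=1/\tau$, so $\beta$ extends to $\mathcal P$.

By initiality, $\beta\alpha:\mathcal A\to\mathcal A_\tau$ is the canonical map. So $\beta\alpha=\mathrm{id}$ on $\mathcal A_\tau$.

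By the uniqueness in Proposition 5.6, $\alpha\nu$ is the structure map $\mathcal O^{alg}\to\mathcal P$. Since $\alpha$ commutes with integration,
$$\alpha\beta[f]=\int_0^1\!\cdots\!\int_0^1f\,dt_1\cdots dt_n=[f].\qquad∎$$

### 5.5 A Presentation by Cauchy's Formula

Let $Q$ be the $k$-vector space of rational functions $f\in k(w_1,w_2,\dots)$ which are regular on the torus $|w_1|=|w_2|=\dots=1$, modulo the following relations.

1. Variables may be renamed.
2. $f\sim f|_{w_j=0}$, if $f$ is regular where $|w_j|\le1$ and $|w_i|=1$ for $i\ne j$.
3. $f\sim f|_{w_j=\infty}$, if $f$ is regular where $1\le|w_j|\le\infty$ and $|w_i|=1$ for $i\ne j$.

It is a ring under multiplication of functions in disjoint sets of variables.

**Corollary 5.9.** *We have $Q\cong\pi_0\mathrm{End}_{\mathbf U}(\mathbb I)$. Hence $Q[\tau^{-1}]$ is the ring of formal periods over $k$. Under this identification, the numerical value of the class of $f$ is its mean value over the torus.*

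*Proof.* Allowing parameters in a polydisc turns $Q$ into a presheaf of $\mathcal O$-algebras. It is Fermat, because the maps $\varphi_r$ commute with the relations.

For $rs>1$, choose a rational number $a$ with $1/s<a<r$, and an unused variable $w$. The relations show that $m\mapsto m(aw,1/aw)$ is a constant term. By Proposition 2.6, $Q$ is Cauchy.

We show that $Q$ is initial among discrete Cauchy presheaves $M$ under $\mathcal O$. Let $f$ be regular on the product of $X$ with the $n$-torus. Write $w_j=x_j$ and $w_j^{-1}=y_j$. The denominator of $f$ and the elements $1-x_jy_j$ have no common zero on $X\times D_1^{2n}$. By (N), $f$ lifts to some $\tilde f\in\mathcal O(X\times D_r^{2n})$ with $r>1$. The lift is unique modulo the $1-x_jy_j$.

Send $f$ to $\mathrm{CT}_1\cdots\mathrm{CT}_n(\tilde f)\in M(X)$. This respects relation (1), because the constant terms commute with each other. In case (2), the same argument gives a lift independent of $y_j$, and then $\mathrm{CT}_j\tilde f=\tilde f|_{x_j=0}$. Case (3) is symmetric. So we have a map $Q\to M$ under $\mathcal O$.

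It is the only one, since $f=\mathrm{CT}_1\cdots\mathrm{CT}_n(\tilde f)$ holds in $Q$, and maps of Cauchy presheaves commute with constant terms. By Theorem 3.2(3), $Q\cong\mathcal A$.

Finally, holomorphic functions form a Cauchy presheaf. Taking mean values over tori, and applying $\alpha$ followed by integration over cubes, are two maps from $\mathcal A$ to this presheaf under $\mathcal O$. By initiality they agree. ∎

Take $k=\overline{\mathbb Q}$. It follows that every period is a power of $2\pi i$ times the mean value of a rational function over a torus.

The conjecture of Kontsevich and Zagier [KZ], in the form given in [Ay2], says that $\mathcal P(\mathrm{pt})\to\mathbb C$ is injective. By Corollary 5.9 it is equivalent to the following statement. *If a rational function over $\overline{\mathbb Q}$ is regular on the torus and has mean value zero, then its product with some power of $\tau$ reduces to zero by renaming variables and applying Cauchy's formula in one variable at a time.*
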